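\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the classification of toric Fano varieties
with divisorial contractions to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\proof}{\noindent Proof. \quad}
\newcommand{\qed}{\hfill q.e.d.}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\em $2020$ Mathematics Subject Classification\/}.
Primary 14M25; Secondary 14E30, 14J45, 52B20.}}

\begin{abstract}
We give a short proof of Sato's classification of the smooth toric Fano
varieties on which an extremal contraction sends a divisor to a curve.
The generators of the fan are determined directly, by convexity, from the
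cones around the exceptional divisor. No bound for the Picard number and
no earlier classification is used.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a toric {\em Fano} $d$-fold we mean a smooth projective toric variety
$X$ of dimension $d$ with $-K_X$ ample. Complete tables exist for $d\leq4$
(see Batyrev \cite{bat99}, Sato \cite{sato00} and Watanabe-Watanabe
\cite{ww}). In arbitrary dimension, Bonavero \cite{bon} found all those on
which an extremal contraction sends a divisor to a point. Sato \cite{sato03}
did the same for a divisor sent to a curve, giving an explicit list for
$d\geq5$. For partial results without the toric hypothesis, see Casagrande
\cite{cas09} and Tsukioka \cite{tsu}.

Sato's proof, the only one known to us, starts from the bound
$\rho(X)\leq5$ for the Picard number, which comes from a structure theorem
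of Casagrande \cite{cas03b}. It uses Kleinschmidt's classification
\cite{kle} for $\rho(X)=2$, Batyrev's classification \cite{bat91} for
$\rho(X)=3$, and the structure theorem again for $\rho(X)=5$. Its longest
part is a search for the primitive collections when $\rho(X)=4$. The fans
then have to be extracted from these descriptions.

The proof in this paper needs none of these steps. The fan of a toric Fano
variety is determined by its generators, so we look only for them. Let $x$
be the generator of the exceptional divisor. The contraction tells us the
neighbors of $x$, and any further generator is $w-x$, where $w$ is a
neighbor of $x$ or zero. This observation is not new: it underlies the
double points of Batyrev \cite[Section 2.4]{bat99} and the work of
Casagrande \cite{cas03b}. We show that the possible $w$ are settled by two
elementary facts. A lattice point has only one shortest expression as a sum
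of generators, and the generators do not lie in a half-space (see Section
\ref{class}). We then construct every fan in the list, with its primitive
relations and its contraction (see Section \ref{list}), and recover Sato's
application to blow-ups along curves (see Section \ref{blow}). Beyond the
foundations of toric geometry, the only result we quote is Proposition
\ref{mori}, the general description of toric extremal rays.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Primitive relations and shortest sums}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes the language and proves two known lemmas in the form we
need. Our reference for toric geometry is Fulton \cite{ful}. Let $X$ be a
smooth complete toric $d$-fold with fan $\Sigma$ in $N\cong\Z^d$. Let $G$ be
the set of primitive generators of the rays of $\Sigma$, and put
$G_0=G\cup\{0\}$. The toric prime divisor of $u\in G$ is denoted by $D_u$.

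\begin{Def}
{\rm
A subset of $G$ is a {\em face} if it is the set of generators of a cone of
$\Sigma$. Two distinct generators are {\em adjacent} if they form a face.
A sum of generators, with repetitions allowed and order ignored, is
{\em reduced} if its terms form a face. Since $\Sigma$ is smooth and
complete, each point of $N$ has exactly one reduced expression.

A {\em primitive collection} is a minimal subset $P\subset G$ which is not a
face. Its {\em primitive relation} has the sum of the elements of $P$ on the
left and the reduced expression of that sum on the right. The {\em degree}
$\deg P$ is the number of terms on the left minus the number on the right,
counted with repetitions.
}
\end{Def}

A primitive relation defines a class $r(P)$ of $1$-cycles, for which
$D_u\cdot r(P)$ is the coefficient of $u$ on the left minus that on the
right. Thus $-K_X\cdot r(P)=\deg P$.

\begin{Prop}[Reid \cite{reid}, Batyrev \cite{bat91}; see also
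\cite{cas03a}]\label{mori}
Suppose that $X$ is projective. Then the classes $r(P)$ generate the Mori
cone of $X$. Each extremal ray contains the class of a primitive relation
$$u_1+\cdots+u_m=a_1v_1+\cdots+a_kv_k\qquad
(v_i\mbox{ distinct},\ a_i>0)$$
with the following property. The exceptional locus of the contraction of the
ray is $D_{v_1}\cap\cdots\cap D_{v_k}$ $($all of $X$ if $k=0)$. This locus is
a toric $\PP^{m-1}$-bundle over its image, and $u_1,\ldots,u_m$ give the rays
of the fiber.
\end{Prop}

For a maximal face $F$, let $m_F:N\to\Z$ be the linear form equal to $1$ on
$F$. By the toric criterion for ampleness, $X$ is Fano if and only if
\begin{equation}\label{convex}
m_F(u)\leq0\quad\mbox{for every maximal face $F$ and every }u\in G\setminus F.
\end{equation}
The first lemma is a form of Batyrev's criterion \cite{bat99}.

\begin{Lem}\label{short}
The following are equivalent.
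\begin{enumerate}
\item[{\rm (a)}] $X$ is Fano.
\item[{\rm (b)}] The reduced expression of any $p\in N$ has fewer terms than
every other expression of $p$ as a sum of generators.
\item[{\rm (c)}] All primitive collections have positive degree.
\end{enumerate}
\end{Lem}

\proof
Assume (a), and let $p$ lie in the cone of a maximal face $F$. Its reduced
expression has $m_F(p)$ terms. If $p=u_1+\cdots+u_k$ with $u_i\in G$, then
$m_F(p)\leq k$ by (\ref{convex}), with equality only if all $u_i$ lie in $F$.
This gives (b), and (c) is a special case of (b).

Assume (c). A sum which is not reduced contains a primitive collection, and
the primitive relation shortens it. Repeating this gives (b). Now let $F$ be
a maximal face and $u\in G\setminus F$. For a large integer $c$, the point
$u+c\sum_{v\in F}v$ lies in the cone of $F$. So (b) gives
$m_F(u)+cd<1+cd$, which is (\ref{convex}).\qed

\bigskip

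For a Fano $X$, condition (b) has three immediate consequences.
\begin{enumerate}
\item[(S1)] For $u,v\in G$, we have $u+v\in G_0$ if and only if $\{u,v\}$ is
not a face.
\item[(S2)] A point with two different expressions as a sum of at most two
generators lies in $G_0$.
\item[(S3)] The set $G$ determines $\Sigma$.
\end{enumerate}

The second lemma is usually deduced from Reid's theory, since relations of
degree one are extremal (see Casagrande \cite{cas03a}, \cite{cas03b}).
Closely related statements on polytopes appear in Nill \cite{nill} and
{\O}bro \cite[Lemma 2.4]{obro}.

\begin{Lem}\label{exch}
Let $X$ be Fano, and let $u_0+\cdots+u_k=v_1+\cdots+v_k$ be a relation among
generators in which no $u_i$ equals any $v_j$. Suppose that a face $S$
contains $v_1,\ldots,v_k$. Then $u_0,\ldots,u_k$ are distinct, and
$(S\cup\{u_0,\ldots,u_k\})\setminus\{u_j\}$ is a face for every $j$.
\end{Lem}

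\proof
Fix $j$ and take a maximal face $F\supset S$. If $u_j\in F$, replace $F$ by
the other maximal face containing $F\setminus\{u_j\}$. Now $F$ contains
$S\setminus\{u_j\}$ but not $u_j$. The $k+1$ integers $m_F(u_i)\leq1$ have sum
$k$, and $m_F(u_j)\leq0$. Hence, for all $i\neq j$, we have $m_F(u_i)=1$, that
is, $u_i\in F$. In particular $u_i\neq u_j$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of the generators}\label{class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $d\geq5$ and $n=d-1$. In this section, $X$ is a toric Fano
$d$-fold with an extremal contraction sending a divisor to a curve.

By Proposition \ref{mori}, the contraction has a primitive relation
\begin{equation}\label{R}
x_1+\cdots+x_n=\alpha x,
\end{equation}
and $D_x$ is a toric $\PP^{n-1}$-bundle over $\PP^1$. The degree is positive,
so $1\leq\alpha\leq n-1$. The two rays of the base give generators $y_1,y_2$,
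and the maximal faces containing $x$ are
\begin{equation}\label{star}
\{x,x_1,\ldots,x_n,y_j\}\setminus\{x_i\}\qquad(1\leq i\leq n,\ j=1,2).
\end{equation}
Let $L$ be the lattice spanned by $x,x_1,\ldots,x_n$. The faces (\ref{star})
are bases of $N$, and $y_1,y_2$ lie on opposite sides of $L$. Therefore
$N=L\oplus\Z y_1$ and
$$s:=y_1+y_2\in L.$$
We write $w'=w-x$ for $w\in N$, and put
$$W=\{w\in G_0\mid w'\in G\}.$$
By (S1), the points $w'$ with $w\in W$ are exactly the generators which do
not lie in a face together with $x$. Hence
\begin{equation}\label{gens}
G=\{x,x_1,\ldots,x_n,y_1,y_2\}\cup\{w'\mid w\in W\}.
\end{equation}
By (S3), the triple $(\alpha,W,s)$ determines $X$. Two lemmas restrict it.

\begin{Lem}\label{W}
No face $S\subset\{x_1,\ldots,x_n,y_1,y_2\}$ containing both $y_1$ and $y_2$
meets $W$. Moreover, after renumbering the $x_i$ and the $y_j$, either
$$y_1\in W\subset\{0,y_1,y_2\}\qquad\mbox{or}\qquad W\subset\{0,x_1\}.$$
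\end{Lem}

\proof
For $0\neq w\in W$, we apply Lemma \ref{exch} to $x+w'=w$. The face $\{w\}$
shows that $w$ is adjacent to $x$, so $w$ is some $x_i$ or $y_j$. Next, if a
face $S\subset\{x_1,\ldots,x_n,y_1,y_2\}$ contains $w$, then $S\cup\{x\}$ and
$S\cup\{w'\}$ are faces. Since $\{x,y_1,y_2\}$ is not a face, the first claim
follows.

If two nonzero elements $v,w\in W$ were adjacent, then $S=\{v,w\}$ would make
$v+w'$ and $w+v'$ different reduced expressions of one point. By
(\ref{star}), the only pair among the $x_i$ and $y_j$ which can fail to be
adjacent is $y_1,y_2$. This gives the second claim.\qed

\bigskip

Call a linear form $f:L\to\Z$ {\em admissible} if $f(x)=1$ and $f\geq0$ on
$G\cap L$. For example, define $f_i$ by
$$f_i(x)=1,\qquad f_i(x_i)=\alpha,\qquad f_i(x_k)=0\quad(k\neq i).$$
By (\ref{gens}), $f_i$ is admissible when $W\cap L\subset\{x_i\}$.

\begin{Lem}\label{half}
If $f$ is admissible, then $f(s)<\#(W\cap\{y_1,y_2\})$.
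\end{Lem}

\proof
Put $e_j=1$ if $y_j\in W$, and $e_j=0$ otherwise. Extend $f$ to $N$ by
$f(y_1)=e_1$. If $f(s)\geq e_1+e_2$, then $f(y_2)\geq e_2$, so $f\geq0$ on $G$
by (\ref{gens}). This contradicts the completeness of $\Sigma$.\qed

\bigskip

We now determine $W$ and $s$, in three cases.

\bigskip

(I) \underline{$y_1\in W\subset\{0,y_1,y_2\}$.}

\medskip

By Lemma \ref{W}, $y_1$ and $y_2$ are not adjacent, so $s\in G_0\cap L$.
If $W=\{y_1\}$, then $s\in\{0,x,x_1,\ldots,x_n\}$, and $f_i(s)\leq0$ for all
$i$ by Lemma \ref{half}. Hence $s=0$.

Otherwise $W$ contains $0$ or $y_2$. Accordingly, $s-x=y_1'+y_2$ has the
second expression $s+(-x)$ or $y_1+y_2'$. By (S2) we get $s-x\in G_0$, which
means that $s=x$ or $s\in W$. If $s\in W$, then $s=0$ because $s\in L$. In
that event $y_2\notin W$, for otherwise $y_1'+y_2'=(-x)+(-x)$ and (S2) would
give $-2x\in G_0$. So either $s=x$, or $s=0$ and $W=\{0,y_1\}$.

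\bigskip

(II) \underline{$W\subset\{0,x_1\}$, and $y_1,y_2$ are not adjacent.}

\medskip

Again $s\in G_0\cap L$. If $0\notin W$, then $f_1$ is admissible and so
$f_1(s)\geq0$, contrary to Lemma \ref{half}. Hence $W$ is $\{0\}$ or
$\{0,x_1\}$.

\bigskip

(III) \underline{$W\subset\{0,x_1\}$, and $y_1,y_2$ are adjacent.}

\medskip

Now $\{x,y_1,y_2\}$ is a primitive collection, so the reduced expression of
$$t:=x+y_1+y_2=x+s$$
has at most two terms. None of them is $x$, $y_1$ or $y_2$, since cancelling
such a term would contradict (S1). Lemma \ref{half} says that
\begin{equation}\label{ft}
f(t)\leq0\quad\mbox{for every admissible }f.
\end{equation}

\medskip

(a) \underline{$W=\emptyset$.} Any term of $t$ is some $x_i$, and all $f_i$
are admissible. So $t=0$ by (\ref{ft}).

\medskip

(b) \underline{$W\neq\emptyset$ and $t$ has two terms $p,q$.} We apply Lemma
\ref{exch} to $x+y_1+y_2=p+q$. With $S=\{p,q\}$, it shows that $p$ and $q$ are
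adjacent to $x$, so they are among the $x_i$. As $n\geq4$, the set
$\{p,q,x_1\}$ is a face. Taking it for $S$, we find that
$\{p,q,x_1,y_1,y_2\}$ is a face. Hence $x_1\notin W$ by Lemma \ref{W}, and
$W=\{0\}$. Finally $p\neq q$, by Lemma \ref{exch} applied to
$(-x)+p+q=y_1+y_2$. After renumbering, $t=x_1+x_2$.

\medskip

(c) \underline{$W\neq\emptyset$ and $t\in G_0$.} If $0\in W$, then
$y_1+y_2=t+(-x)$ lies in $G_0$ by (S2), contrary to (S1). Hence $W=\{x_1\}$,
and after renumbering $t\in\{0,x_1,x_1',x_2\}$. Since $f_1(x_1)=\alpha$ and
$f_1(x_1')=\alpha-1$, condition (\ref{ft}) excludes $t=x_1$, and allows
$t=x_1'$ only for $\alpha=1$. The form with
$$f(x)=f(x_1)=1,\qquad f(x_2)=\alpha-1,\qquad f(x_k)=0\quad(k\geq3)$$
is admissible as well, so $t=x_2$ also requires $\alpha=1$.

\bigskip

Collecting the three cases, we have proved the following.

\begin{Thm}\label{nec}
After renumbering the $x_i$ and the $y_j$, the pair $(W,s)$ appears in the
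table below.
{\rm
\begin{center}
\begin{tabular}{|c||c|l|l|} \hline
Type & $W$ & values of $s$ & Sato's list \\ \hline\hline
1 & $\emptyset$ & $-x$ & (I) \\ \hline
2 & $\{0\}$ & $0,\ x,\ -x,\ x_1$ & (IIa) 1, 3, 4, 5 \\ \hline
3 & $\{y_1\}$ & $0$ & (IIa) 2 \\ \hline
4 & $\{0\}$ & $x_1+x_2-x$ & (IIb) (1), (3) \\ \hline
5 & $\{x_1\}$ & $-x$; for $\alpha=1$ also $x_1'-x,\ x_2-x$
  & (IIb) (2), (4) \\ \hline
6 & $\{y_1,y_2\}$ & $x$ & (IIIa) 1 \\ \hline
7 & $\{0,y_1\}$ & $x,\ 0$ & (IIIa) 2, 3 \\ \hline
8 & $\{0,x_1\}$ & $0,\ x_1,\ x_2,\ x,\ -x,\ x_1'$ & (IIIb) 1--6 \\ \hline
9 & $\{0,y_1,y_2\}$ & $x$ & (IV) \\ \hline
\end{tabular}
\end{center}
}
\end{Thm}

The last column gives the labels of Section 4 in the arXiv version of
\cite{sato03}. By (\ref{gens}), the Picard number is $\rho(X)=2+\#W$.

\begin{Rem}
{\rm
The second claim of Lemma \ref{W} and the pair of relations in (III)(b) are
instances of general results of Casagrande \cite{cas03b} on primitive
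collections with two elements. The use of $n\geq4$ in (III)(b) parallels a
step in Sato's treatment of $\rho(X)=4$.
}
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The list of fans}\label{list}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to show that the whole table occurs and to give the primitive
relations. Fix $1\leq\alpha\leq d-2$ and a pair $(W,s)$ from the table. Take
$x,x_1,\ldots,x_{n-1},y_1$ as a basis of $N$, define $x_n$ by (\ref{R}), put
$y_2=s-y_1$, and define $G$ by (\ref{gens}). We shall see that the primitive
relations are (\ref{R}) and the following.

\begin{description}
\item[Type 1.] $x+y_1+y_2=0$.

\item[Type 2.] $x+(-x)=0$, \ $y_1+y_2=s$.

\item[Type 3.] $x+y_1'=y_1$, \ $y_1+y_2=0$.

\item[Type 4.] $x+(-x)=0$, \ $x+y_1+y_2=x_1+x_2$, \
$(-x)+x_1+x_2=y_1+y_2$, \ $x_3+\cdots+x_n+y_1+y_2=(\alpha-1)x$.

\item[Type 5.] $x+x_1'=x_1$, \ $x_1'+x_2+\cdots+x_n=(\alpha-1)x$, \
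$x+y_1+y_2=t$, \ $x_1+y_1+y_2=x_1'+t$.
Here $t=x+s$, so either $t=0$, or $\alpha=1$ and $t\in\{x_1',x_2\}$.

\item[Type 6.] $y_1+y_2=x$, and for $j=1,2$: \ $x+y_j'=y_j$, \
$y_j+y_{3-j}'=0$.

\item[Type 7.] $x+(-x)=0$, \ $x+y_1'=y_1$, \ $y_1+(-x)=y_1'$, \
$y_1+y_2=s$, \ $y_1'+y_2=s'$. Here $s'$ is $0$ or $-x$.

\item[Type 8.] $x+(-x)=0$, \ $x+x_1'=x_1$, \ $x_1+(-x)=x_1'$, \
$x_1'+x_2+\cdots+x_n=(\alpha-1)x$, \ $y_1+y_2=s$.

\item[Type 9.] $x+(-x)=0$, \ $y_1+y_2=x$, \ $y_1'+y_2'=-x$, and for
$j=1,2$: \ $x+y_j'=y_j$, \ $y_j+(-x)=y_j'$, \ $y_j+y_{3-j}'=0$.
\end{description}

\begin{Thm}[Sato \cite{sato03}]\label{main}
Let $d\geq5$. For $1\leq\alpha\leq d-2$, each entry above is the full set of
primitive relations of a toric Fano $d$-fold with an extremal contraction
sending a divisor to a curve. Every toric Fano $d$-fold with such a
contraction is obtained in this way.
\end{Thm}

\proof
By Theorem \ref{nec} and (S3), it is enough to construct, for each entry, such
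a variety with generator set $G$. We use two standard operations, both of
which produce smooth complete fans.

{\em Bundles.} Let $\Sigma'$ be a smooth complete fan in a sublattice $N'$.
Suppose that $N''=N'\oplus\Z u_1\oplus\cdots\oplus\Z u_k$ and
$u_0+\cdots+u_k\in N'$. The unions of a face of $\Sigma'$ with a proper subset
of $\{u_0,\ldots,u_k\}$ are the faces of a fan in $N''$, that of a bundle
over $\PP^k$. We call this {\em adjoining} $u_0,\ldots,u_k$. It adds the one
primitive collection $\{u_0,\ldots,u_k\}$.

{\em Blow-ups.} Blowing up a face $\{u,v\}$ adds the generator $u+v$. The new
primitive collections are the minimal sets among $\{u,v\}$, the old
primitive collections $P$, and the sets $(P\setminus\{u,v\})\cup\{u+v\}$.

\medskip

\underline{Types 1, 3, 6, 7, 9.} The generators other than the $x_i$ lie in
the plane with basis $x,y_1$. In the order of the types, they generate the
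fans of $\PP^2$ and of its blow-ups in one, two, two and three fixed points.
The relations displayed are the primitive relations of these surfaces. Adjoin
$x_1,\ldots,x_n$.

\medskip

\underline{Types 2, 8.} Adjoin $x_1,\ldots,x_n$ to the fan of $\PP^1$ with
generators $\pm x$. This gives a fan $\Sigma_L$ in $L$. For Type 8, blow up
$\{x_1,-x\}$. Then adjoin $y_1,y_2$.

\medskip

\underline{Type 5.} The sets $\{x,y_1,y_2\}$ and $\{x_1',x_2,\ldots,x_n\}$
have sums $t$ and $(\alpha-1)x$. One of them has sum zero, so it generates the
fan of a projective space, and the sum of the other lies in its span. Adjoin
the other set, and then blow up $\{x,x_1'\}$.

\medskip

\underline{Type 4.} Adjoin $y_1,y_2$ to $\Sigma_L$, and put
$A=\{-x,x_1,x_2\}$. The maximal faces containing $A$ are the sets
$A\cup T\cup\{y_j\}$, where $T$ is $\{x_3,\ldots,x_n\}$ with one element
removed. The sum of $A$ is $y_1+y_2$, and we make the flip along this
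relation. That is, for each $T$ we replace these two faces by the three bases
$(A\setminus\{a\})\cup T\cup\{y_1,y_2\}$, $a\in A$, whose cones have the same
union. In the resulting smooth complete fan, the primitive collection
$\{y_1,y_2\}$ is replaced by $A$, $\{x,y_1,y_2\}$ and
$\{x_3,\ldots,x_n,y_1,y_2\}$.

\medskip

In each type, the primitive collections of the constructed fan are the
left-hand sides of (\ref{R}) and of the displayed equalities. The right-hand
sides contain none of them, so they are reduced. All degrees are positive, and
the variety $X$ is Fano by Lemma \ref{short}.

To find the contraction, put $H=-K_X-(n-\alpha)D_{x_n}$. Its intersection
number is $0$ with (\ref{R}), and $1$ with the relations displayed with
right-hand side $(\alpha-1)x$. The remaining primitive relations do not
involve $x_n$, so $H$ is positive on them. By Proposition \ref{mori}, $H$ is
nef and (\ref{R}) spans an extremal ray, which contains no other primitive
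relation. The contraction of this ray has exceptional locus $D_x$, of
dimension $n$, and fibers $\PP^{n-1}$. So the image of $D_x$ is a curve.\qed

\begin{Rem}\label{count}
{\rm
The contraction is unique. Indeed, apart from (\ref{R}), only the relations
displayed with right-hand side $(\alpha-1)x$ have $n$ terms on the left. Each
of these is the sum of (\ref{R}) and another primitive relation, so it is not
extremal. Hence the fan determines $(\alpha,W,s)$ up to renumbering, and the
table has no repetitions. It has $18$ entries for each $\alpha$ and two more
for $\alpha=1$. This makes $18d-34$ toric varieties up to isomorphism.
}
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toric varieties which become Fano after blowing up a
curve}\label{blow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in Sato \cite[Section 5]{sato03}, the entries with $\alpha=1$ describe the
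blow-ups along curves. We record the curve together with the variety, so the
same variety may occur more than once.

\begin{Cor}
Let $d\geq5$. Up to toric isomorphism, there are exactly $20$ pairs $(Y,C)$ of
a smooth projective toric $d$-fold $Y$ and an irreducible invariant curve $C$
such that the blow-up of $Y$ along $C$ is Fano. Their fans come from those of
Section $\ref{list}$ with $\alpha=1$, by deleting $x$ and replacing the faces
$(\ref{star})$ with
$$\{x_1,\ldots,x_n,y_1\}\quad\mbox{and}\quad\{x_1,\ldots,x_n,y_2\}.$$
The curve $C$ corresponds to the face $\{x_1,\ldots,x_n\}$.
\end{Cor}

\proof
The blow-up of such a pair is an extremal contraction sending a divisor to a
curve, and it has $\alpha=1$. Conversely, let $\alpha=1$. Then the two
displayed sets are bases of $N$, and the faces (\ref{star}) form their star
subdivision at $x=x_1+\cdots+x_n$. So $X$ is the blow-up of a smooth complete
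toric variety $Y$ along $C$. This blow-up contracts the same curves as the
extremal contraction of (\ref{R}). The two morphisms therefore agree, and $Y$
is projective. The count follows from Remark \ref{count}.\qed

\end{document}
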